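\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{{\Z_p}}\newcommand{\Qp}{{\Q_p}}\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\Fpc}{\overline{\mathbb F}_p}\newcommand{\Gm}{\mathbb G_m}\newcommand{\Ga}{\mathbb G_a}
\newcommand{\oo}{\mathcal O}\newcommand{\p}{\mathfrak p}\newcommand{\fra}{\mathfrak a}
\newcommand{\calF}{\mathcal F}\newcommand{\calG}{\mathcal G}\newcommand{\calL}{\mathcal L}
\newcommand{\calC}{\mathcal C}\newcommand{\calE}{\mathcal E}\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}\newcommand{\calS}{\mathcal S}\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}\newcommand{\DD}{\mathbb D}\newcommand{\mm}{\mathfrak M}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Lie}{\mathrm{Lie}}\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Tr}{\mathrm{Tr}}
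\newcommand{\lra}{\longrightarrow}\newcommand{\rhonr}{\rho^{\mathrm{nr}}}
\newcommand{\ch}{\mathbf e}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\title{The epsilon constant conjecture for $p$-divisible groups, with arbitrary ramification in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $N/K$ be a finite Galois extension of local fields of residue characteristic $p$, and let $X$ be a potentially semistable $p$-divisible group over $K$ satisfying a finiteness hypothesis. We state an equivariant $\epsilon$-constant formula for $X$. For unramified twists of $\mu_{p^\infty}^r$ and tame extensions of $p$-adic fields it is a theorem of Bley and Cobbe. We prove the formula for all tame extensions over which $X$ is semistable and, if $K$ has characteristic $p$, for all extensions $N/K$. In particular it holds for every abelian variety over a local field of characteristic $p$, with no condition on the reduction, the ramification, the Galois group or the prime $p$.
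\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, a non-archimedean local field $K$ of residue characteristic $p$, and a finite Galois extension $N/K$ with group $G$. If $K$ is $p$-adic and $V$ is a de Rham representation, the conjecture $C_{EP}^{na}(N/K,V)$ expresses a refined Euler characteristic of the Galois cohomology of a lattice in $V$ through $\epsilon$-constants, Euler factors and periods.

For tame $N/K$ it was proved for $V=\Qp(1)$ by Breuning \cite{Br}, and for twists by unramified characters of $G_{\Qp}$ by Izychev and Venjakob \cite{IV}. Bley and Cobbe \cite{BC} treat $V=\Q_p^r(1)(\rhonr)$, where $\rhonr$ is the restriction of an unramified representation of $G_\Qp$ with $\det(\rhonr(F_N)-1)\ne0$. They prove the conjecture for all tame extensions and for certain weakly ramified abelian ones. Their representations come from $p$-divisible groups of multiplicative type, such as the formal group of an abelian variety with good ordinary reduction. For crystalline representations and abelian extensions of $\Qp$ see \cite{BB,LVZ}.

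In this manuscript we extend the tame theorem of \cite{BC} in three directions. The field $K$ may have either characteristic. The $p$-divisible group may have arbitrary slopes and bad reduction. Finally, and this is our main point, in characteristic $p$ the extension $N/K$ is arbitrary.

In characteristic $p$ the flat cohomology of a $p$-divisible group $X$ is not finitely generated and there is no exponential map, so the statement needs a new formulation. We choose projective lattices $\calL,\calL'$ in the tangent spaces of $X$ and of its Cartier dual $X'$, and use them to cut the cohomology down to a perfect complex $C(X)$ of $\Zp[G]$-modules with finite cohomology (Section \ref{sec:lattices}). A rational number $\rho_\calL(\chi)$, the valuation of a resolvent, replaces the period. Let $D$ be the representation of the Weil group on the Dieudonn\'e module of $X$, and put $\gamma(R)=\epsilon(R)L(R^*(1))/L(R)$ (Section \ref{sec:eps}). The formula is
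\begin{equation}\label{main}
[C(X)]=\Bigl(\chi\mapsto\gamma(D\otimes\chi)\,p^{\rho_\calL(\chi)-\rho_{\calL'}(\bar\chi)}\Bigr)
\end{equation}
in the relative algebraic $K$-group $\calK(G)$ recalled below.

\begin{thm}\label{thm main}
Let $X$ be a potentially semistable $p$-divisible group over $K$ which satisfies Hypothesis (F) of Section \ref{sec:coh} over $N$. Assume one of the following:
\begin{enumerate}
\item[(a)] $K$ has characteristic $p$;
\item[(b)] $N/K$ is tame and $X$ is semistable over $N$.
\end{enumerate}
Then every $\gamma(D\otimes\chi)$ is finite and non-zero, and (\ref{main}) holds.
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(a)] For the groups considered in \cite{BC}, Hypothesis (F) is the condition $\det(\rhonr(F_N)-1)\neq0$, and case (b) specializes to \cite[Thm.~1.1]{BC}; see Remark \ref{compare}.
\item[(b)] We prove nothing about wildly ramified extensions in characteristic $0$. In particular, the weakly ramified theorem of \cite{BC} is not contained in Theorem \ref{thm main}.
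\item[(c)] The formula is finer than an equality of valuations. Let $K=\Fp((t))$ and $N=K(y)$ with $y^p-y=1/t$. Let $X$ be $\Qp/\Zp$ with arithmetic Frobenius acting by a unit $\alpha\not\equiv1\pmod p$, and let $\calF'$ be the formal group of $X'$. Then (\ref{main}) says that $\calF'(\p_N)/\calF'(t\p_N)$ has the same class as $\Zp[G]/\bigl(p(1-\alpha)+\alpha\sum_{g\in G}g\bigr)$. This class determines $\alpha$ modulo $p$.
\end{enumerate}
\end{remarks}

For an abelian variety $A$ with dual $A^t$, Hypothesis (F) is automatic. The cohomology groups of $C(A[p^\infty])$ are the $p$-parts of $A(N)/U$ and $(A^t(N)/U')^\vee$, where $U,U'$ are open subgroups modelled on $\calL,\calL'$.

\begin{thm}\label{thm geom}
Let $K$ be a local field of characteristic $p$, let $A/K$ be any abelian variety, and let $N/K$ be any finite Galois extension. Let $V_A$ be the Weil--Deligne representation attached to the $\ell$-adic Tate module of $A$, $\ell\ne p$. Then
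\[
[C(A[p^\infty])]=\Bigl(\chi\mapsto\epsilon(V_A\otimes\chi)\,\frac{L(V_A\otimes\bar\chi)}{L(V_A\otimes\chi)}\;p^{\rho_\calL(\chi)-\rho_{\calL'}(\bar\chi)}\Bigr).
\]
\end{thm}

We close with the nearest earlier work in characteristic $p$. Chinburg \cite{Ch} related the $p$-adic valuations of global $\epsilon$-constants of Artin characters to coherent Euler characteristics for tame covers, and Fischbacher-Weitz and K\"ock \cite{FK} did so for wildly ramified covers of curves. Burns, Kakde and Kim \cite{BKK} formulated an equivariant refinement of the Birch and Swinnerton-Dyer conjecture over global function fields. Assuming finiteness of Tate--Shafarevich groups, they prove it for semistable varieties and tame extensions, and they announce the generically ordinary case. Explicit formulas for weakly ramified extensions are studied in \cite{KTTT}. These results are global. For $N=K$, Theorem \ref{thm geom} compares the volumes of $A(K)$ and $A^t(K)$, a question settled by Overkamp and Suzuki and by Vologodsky; see \cite{OS}.

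\medskip
{\bf Notations:} We write $t$ for a uniformizer of $K$, $k_K$ and $k$ for the residue fields of $K$ and $N$, $I$ for the inertia group, and $\sigma$ for the Frobenius of $W(k)$. Objects attached to $X'$ carry a prime, and $(-)^\vee$ is the Pontryagin dual. We abbreviate cohomologically trivial to c.t. We write $k*G$ and $W(k)*G$ for the twisted group rings. A module over $k*G$ is projective if and only if it is c.t.

Let $\calW=W(\Fpc)$, and let $E$ be an algebraic closure of $\calW[1/p]$ with valuation $v$, $v(p)=1$. Fix a homomorphism $\Q\to E^\times$, $a\mapsto p^a$, with $p^1=p$. Characters are $E$-valued and are identified with representations. For an endomorphism $f$ of a $G$-module $Q$ put $\Det(f)(\chi)=\det(f\mid(Q\otimes\chi)^G)$. With $R_G$ the character ring, set
\[
\calK(G)=K_0(\calW[G],E[G])=\Hom(R_G,E^\times)/\Det(\calW[G]^\times).
\]
By Taylor's fixed point theorem this group contains $K_0(\Zp[G],\Qp[G])$. A bounded c.t.\ complex $C$ of $\Zp[G]$-modules with finite cohomology is perfect and has a class $[C]\in\calK(G)$, normalized by $[\mathrm{coker}f]=\Det(f)$. One has $[C^\vee](\chi)=[C](\bar\chi)$. The group $\Det(\calW[G]^\times)$ is open in the unit group of the centre of $\calW[1/p][G]$, as one sees by applying $\Det$ to central elements near $1$.

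Call a function $\chi\mapsto\dim(P\otimes\chi)^G$ \emph{projective} if $P$ is a projective $\calW[G]$-module. Let $\calP\subseteq\calK(G)$ be the group of classes $\chi\mapsto p^{a(\chi)}$, with $a$ a rational linear combination of projective functions. We write $\equiv$ for equality modulo $\calP$. The group $\calP$ contains the classes of finite projective $\Fp[G]$-modules, and it contains $\chi\mapsto c^{a(\chi)}$ for $a$ projective and $c\in p^\Q\calW^\times$. Characters of projective modules vanish on $p$-singular elements. Hence:
\begin{equation}\label{detect}
\parbox{0.8\textwidth}{an element of $\calP$ is trivial if it has valuation $0$ at all characters induced from cyclic subgroups of order prime to $p$.}
\end{equation}

\subsection{Plan of the manuscript}
Sections \ref{sec:coh}--\ref{sec:eps} define the terms of (\ref{main}). We write $R_{N/K}(X)\in\calK(G)$ for the left hand side divided by the right hand side. Section \ref{sec:tame} treats the tame case. By (\ref{detect}) it then suffices to prove $R_{N/K}(X)\equiv1$ in characteristic $p$.

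For groups which become constant over $N$ we do this in the rest of Section \ref{sec:term}. We extend $N/K$ to a cover of $\mathbb P^1$ and compute flat cohomology through Witt vector cohomology, in the spirit of Milne \cite{Mi68}. In Section \ref{sec:frob} we show that pulling back by Frobenius does not change $R_{N/K}(X)$ modulo $\calP$, and that the iterated pullbacks converge to a constant group. This is a variant of Dwork's trick. Sections \ref{sec:funct} and \ref{sec:proof} assemble the pieces.

\section{The cohomology of a $p$-divisible group}\label{sec:coh}

We identify connected $p$-divisible groups over complete local rings with formal Lie groups. Let $L/K$ be finite Galois. We call $X$ \emph{semistable over $L$} if there are connected $p$-divisible groups $\calF,\calF'$ over $\oo_L$ and embeddings $\calF_L\subseteq X_L$, $\calF'_L\subseteq X'_L$ whose quotients are \'etale and unramified. We call $X$ \emph{potentially semistable} if such an $L$ exists. Examples are groups with good reduction over $L$, and $A[p^\infty]$ for an abelian variety $A$ with semistable reduction over $L$.

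By Tate \cite{Ta67} and de Jong \cite{dJ}, the generic fibre functor on $p$-divisible groups over $\oo_L$ is fully faithful. So $\calF$ is unique and carries a semilinear action of $\Gal(L/K)$. Moreover the dual of $X'_L/\calF'_L$ lies in $\calF_L$ and extends to a multiplicative subgroup of $\calF$. This gives a three-step filtration of $X$ over $K$, dual to that of $X'$. Its \emph{graded pieces} have good reduction over $L$, and the reductions are multiplicative, local-local and \'etale, respectively. We call an exact sequence \emph{strict} if the associated sequences of the groups $\calF$ and of the groups $\calF'$ are exact. The filtration consists of strict sequences.

We work on the site of finite $K$-algebras with faithfully flat coverings, which computes the flat cohomology of finite group schemes. Let $\calG^0(B)$ be the group of $\Gal(L/K)$-invariant points of $\calF$ with topologically nilpotent coordinates in $B\otimes_KL$. Let $\calG$ be the pushout of $\calG^0\leftarrow\calG^0[p^\infty]\to X$. There are Kummer sequences
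\[
0\lra X[p^a]\lra\calG\xrightarrow{p^a}\calG\lra0.
\]
The values of $\calG\otimes\Q=\calG/X$ are unchanged by nilpotent thickenings and purely inseparable extensions. Its cohomology is therefore the Galois cohomology of a $\Q$-vector space, and vanishes in positive degrees. So $H^i(N,\calG)$ is a quotient of $H^i(N,X)$ for $i\geq1$ and is zero for $i>2$. As this also holds over every intermediate field, $R\Gamma(N,\calG)$ is c.t.

The Cartier pairing of $\calF[p^a]$ with $\calF'[p^a]$ is defined over $\oo_L$, and $\mathrm{Br}(\oo_L)=0$. Hence the Kummer images of $\calG^0(N)\otimes\Qp/\Zp$ and $\calG'^0(N)$ are orthogonal. (For $N\ne L$, use that the first group is divisible.) The cup product thus induces a map
\begin{equation}\label{pairing}
H^1(N,\calG)\lra\calG'^0(N)^\vee .
\end{equation}

\noindent{\bf Hypothesis (F):} $\calG(N)/\calG^0(N)$ is finite, $H^2(N,\calG)=0$, and (\ref{pairing}) is surjective with finite kernel.

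\begin{lemma}\label{F}\leavevmode
\begin{enumerate}
\item[(a)] If $X=A[p^\infty]$ for an abelian variety $A$, then (F) holds for every $N$.
\item[(b)] Suppose $X$ has good reduction $X_0$ over $N$, and $X_0(k)$ and $X_0'(k)$ are finite. Then (F) holds, $\calG(N)/\calF(\p_N)=X_0(k)$, and $H^1(N,\calG)=\calG'(N)^\vee$.
\item[(c)] A strict extension of two groups satisfying (F) satisfies (F).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sheaf $A$ is the direct sum of $\calG$ and its prime-to-$p$ torsion. By \cite[I.3.4, III.7.8]{Mi} we have $H^1(N,A)=A^t(N)^\vee$ and $H^2(N,A)=0$.

(b) Here $\calG(N)$ is the group of $\oo_N$-points of the model $\mathcal X$ in the sense of \cite{Ta67}. Finiteness of $X_0(k)$ gives $H^1(k,X_0^{\text{\'et}})=0$, so $H^1(\oo_N,\mathcal X[p^a])=\calG(N)/p^a$. The same holds for $X'$. These two groups are exact annihilators under local duality \cite[III.1.4, III.7.2]{Mi}, which gives $H^1(N,\calG)[p^a]=(\calG'(N)/p^a)^\vee$. Finally $H^2(N,X)$ is dual to $\varprojlim X'[p^a](N)=0$.

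(c) Use the long exact sequence and the exactness of the sequences of formal groups. Surjectivity of (\ref{pairing}) amounts to non-degeneracy of the pairing on $\calG'^0(N)$, and this passes to extensions because $H^2$ vanishes.
\end{proof}

\section{Charts and lattices}\label{sec:lattices}

Let $X$ be semistable over $L\supseteq N$, put $r=\dim\calF$, and let $\mathfrak t_N=(\Lie\,\calF\otimes_{\oo_L}L)^{\Gal(L/N)}$. A \emph{lattice} is a full $\oo_K[G]$-projective lattice $\calL\subset\mathfrak t_N$. In characteristic $0$ we are in case (b) of Theorem \ref{thm main}. There we take $L=N$ and use in (\ref{main}) only the lattices $\p_N^n\Lie\,\calF$.

We need a substitute for the exponential map. By Hilbert 90, the affine algebra of $\calF$ with $t$ inverted contains $r$ Galois-invariant functions which vanish at the origin and have independent differentials. Inverting them gives a \emph{chart} $\ch$, that is, an analytic map over $K$ from a neighbourhood of $0$ in the tangent space to $\calG^0$, with derivative the identity.

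On $t^i\calL$, the group law, any homomorphism and any change of chart agree with their linear parts up to terms of size $t^{2i-c}$, with $c$ independent of $i$. So for $i\gg0$ the following hold.
\begin{itemize}
\item $\ch(t^i\calL)$ is a torsion-free $G$-submodule, independent of $\ch$, and $\ch(t^i\calL)/\ch(t^{i+1}\calL)\cong\calL/t\calL$. In particular $\ch(t^i\calL)$ is c.t.
\item $\ch(t^i\calL)/\ch(t^i\calL_1)\cong\calL/\calL_1$ for $\calL_1\subseteq\calL$.
\item A homomorphism $X\to X_1$ whose derivative maps $\calL$ into $\calL_1$ maps $\ch(t^i\calL)$ into $\ch(t^i\calL_1)$.
\end{itemize}
We say that an open c.t.\ submodule $U\subseteq\calG^0(N)$ is \emph{of type $\calL$} if $[U/\ch(t^i\calL)]=[\calL/t^i\calL]$ for $i\gg0$. Subgroups of this kind are used in \cite{Br,KT,BKK}. If $U_1\subseteq U$ are of types $\calL_1\subseteq\calL$, then $[U/U_1]=[\calL/\calL_1]$. If $\Delta$ is normal in $G$, then $U^\Delta$ is of type $\calL^\Delta$.

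Assume (F), and let $U,U'$ be of types $\calL,\calL'$. Truncating the Godement resolution represents $R\Gamma(N,\calG)$ by a functorial complex $[K^0\to K^1]$. Put
\[
C(X)=\bigl[K^0/U\lra\ker(K^1\to U'^\vee)\bigr]\qquad\text{(degrees $0$ and $1$)},
\]
where the last map comes from (\ref{pairing}). There is a distinguished triangle
\begin{equation}\label{triangle}
C(X)\lra R\Gamma(N,\calG)/U\lra U'^\vee[-1].
\end{equation}
So $C(X)$ is c.t.\ with finite cohomology. It is functorial in $(X,U,U')$. It is exact on strict sequences for which the groups $U$ and the groups $U'$ form exact sequences.

The resolvent map $a\otimes m\mapsto(g\mapsto a\,g(m))$ identifies $L\otimes_K\mathfrak t_N$ with $\mathrm{Map}(G,\Lie\,\calF\otimes L)$. We define
\[
\rho_\calL(\chi)=\frac1{[L:K]}\,v\Bigl(\bigl[\mathrm{Map}(G,\Lie\,\calF)/(\oo_L\otimes_{\oo_K}\calL)\bigr](\chi)\Bigr),
\]
reading the quotient as a virtual module if there is no inclusion. This does not depend on $L$, and $\rho_{\calL_1}-\rho_\calL=v([\calL/\calL_1])$.

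In characteristic $p$, all these quotients of lattices are c.t.\ $\Fp[G]$-modules. In the tame case they are filtered by such modules. Hence $p^{\rho_\calL}\in\calP$ and $[\calL/\calL_1]=p^{\rho_{\calL_1}-\rho_\calL}$. It follows that $R_{N/K}(X)$ does not depend on $\calL,\calL',U,U'$, and that
\[
R_{N/K}(X)\equiv[C(X)]\cdot\bigl(\chi\mapsto\gamma(D\otimes\chi)\bigr)^{-1}.
\]

\section{Euler factors and epsilon constants}\label{sec:eps}

We use Deligne's conventions \cite{De}, \cite[\S3]{Ta79}, transported to $E$ by an isomorphism with $\mathbb C$. Let $R$ be a representation of the Weil group on which inertia acts through a finite quotient, and let $\Phi$ be a geometric Frobenius corresponding to $t$. Then $L(R)=\det(1-\Phi\mid R^{I})^{-1}$, where $R^I$ denotes the inertia invariants. We put $\epsilon(R)=\epsilon(R,\psi,dx)$, with $\psi$ of conductor $0$ and $\mathrm{vol}(\oo_K)=1$. Recall that
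\begin{equation}\label{change psi}
\epsilon(R,\psi(a\,\cdot),c\,dx)=\det R(a)\,(c/|a|)^{\dim R}\,\epsilon(R,\psi,dx).
\end{equation}
We write $R(\alpha)$ for the unramified twist in which arithmetic Frobenius is multiplied by $\alpha$, and keep the notation $R^*(1)$ for the Tate dual. By $\gamma(R)$ we mean the value at $\alpha=1$ of the rational function $\alpha\mapsto\epsilon(R(\alpha))L(R(\alpha)^*(1))/L(R(\alpha))$.

Suppose that $X$ has good reduction $X_0$ over $N$. Let $(M,F_M,V_M)$ be the covariant Dieudonn\'e module of $X_0$. It has a semilinear $G$-action, and
\[
\Lie\,X_0=M/V_MM,\qquad \Lie\,X_0'=\Hom_k(V_MM/pM,k).
\]
If an element $w$ of the Weil group acts on $\Fpc$ by $x\mapsto x^{p^n}$, then $wV_M^n$ is a linear operator on $M[1/p]$. This defines the representation $D=M\otimes_{W(k)}E$. For general $X$ we let $D$ be the sum of the representations attached to the graded pieces. It is defined over $\calW[1/p]$, and $D'=D^*(1)$. By (\ref{change psi}), changing $\psi$ or multiplying $dx$ by a power of $p$ does not change $\chi\mapsto\gamma(D\otimes\chi)$ modulo $\calP$.

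In the good reduction case, $(M\otimes_\Zp\chi)^G$ is a sum of $f=[k_K:\Fp]$ copies of $(D\otimes\chi)^I$, which $V_M$ permutes cyclically. So
\begin{equation}\label{euler}
\Det(1-xV_M^{-1})(\chi)=\det\bigl(1-x^f\Phi\mid(D\otimes\chi)^I\bigr).
\end{equation}

\begin{lemma}\label{tame gamma}
Let $N/K$ be tame and let $X$ be as in Lemma \ref{F}(b). As functions of $\chi$, we have in $\calK(G)$
\[
L(D\otimes\chi)^{-1}=[X_0(k)]/[\Lie\,X_0],\qquad\epsilon(D\otimes\chi)\equiv1.
\]
\end{lemma}
\begin{proof}
The $\Zp[G]$-module $M$ is projective. The cokernels of $1-V_M$ and $V_M$ are $X_0(k)$ and $\Lie\,X_0$. So the first formula follows from (\ref{euler}).

Put $R=D\otimes\chi$. An irreducible tame representation is induced from a character of an unramified extension. Inductivity and the explicit formula for characters give
\begin{equation}\label{tame eps}
\epsilon(R)=\det(\Phi\mid R/R^I)\prod_og_o^{\,m_o(R)}.
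\end{equation}
Here $o$ runs over the Frobenius orbits of non-trivial characters of $I$, $m_o(R)$ is the multiplicity in $R$ of a member of $o$, and $g_o$ is, up to sign, the Gauss sum of $o$. Since $g_o^{p-1}\in\calW$, we have $g_o\in p^\Q\calW^\times$. Since $p\nmid\#I$, the functions $m_o(D\otimes\chi)$ and $\dim(D\otimes\chi)^I$ are projective. So the product lies in $\calP$. So does $\det(\Phi\mid R)=\det D(\Phi)^{\chi(1)}\det\chi(\Phi)^{\dim D}$. Finally $\det(-\Phi\mid R^I)=\Det(-V_M^{-1})(\chi)$ has class $[\Lie\,X_0]^{-1}\in\calP$.
\end{proof}

\begin{remark}\label{compare}
Let $N/K$ be a tame extension of $p$-adic fields and $T_pX=\Z_p^r(1)(\rhonr)$. Then $\calF'=0$, (F) means $\det(\rhonr(F_N)-1)\ne0$, and $C(X)$ has the same c.t.\ cohomology as the complex $M^\bullet(\calL)[1]$ of \cite{BC}. Put $u=\rhonr(F_K)$ and $q=\#k_K$. Let $m_\chi$ be the conductor exponent and $\tau_K(\chi)$ the Galois Gauss sum of an irreducible $\chi$. Then $\gamma(D\otimes\bar\chi)$ has the class of
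\[
\det(u)^{-m_\chi}\,\tau_K(\chi)^{-r}\,\frac{\det(1-q^{-1}u^{-1}\chi(F_K))}{\det(1-u\chi(F_K)^{-1})},
\]
with the fraction omitted for ramified $\chi$.

Let $\oo_N=\oo_K[G]b$. Over the completed maximal unramified extension, $\oo_N$ is spanned by powers of a root $s$ of $t$. So the resolvent $(b|\chi)$ is $s^{a(\chi)}$, with $a$ projective, times the determinant of a unit of the integral group ring. Taking norms shows that $\mathcal N_{K/\Qp}(b|\chi)^r$ lies in $\calP$, and hence has the class of $p^{\rho_{\Lie\,\calF}(\bar\chi)}$. These are the terms of the formula for $\tilde R_{N/K}$ in \cite[Sec.~8]{BC}, where the discriminant factor accounts for the passage from $\tau_\Qp(\Ind\,\chi)$ to $\tau_K(\chi)$. So in the setting of that paper (\ref{main}) says $\tilde R_{N/K}=0$, which is $C_{EP}^{na}(N/K,V)$.
\end{remark}

\section{Computation of the cohomological term}\label{sec:term}

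\subsection{The tame case}\label{sec:tame}

\begin{prop}\label{tame}
If $N/K$ is tame and $X$ is as in Lemma \ref{F}(b), then $R_{N/K}(X)=1$.
\end{prop}
\begin{proof}
Take $U=\calF(\p_N)$, which is of type $\calL=\p_N\Lie\,\calF$, and likewise $U'$. Then $[C(X)](\chi)=[X_0(k)](\chi)/[X'_0(k)](\bar\chi)$. By Lemma \ref{tame gamma} we have $R_{N/K}(X)\in\calP$, and it remains to prove
\begin{equation}\label{tame val}
v(\epsilon(D\otimes\chi))+\bigl(\rho_\calL(\chi)-v[\Lie\,X_0](\chi)\bigr)-\bigl(\rho_{\calL'}(\bar\chi)-v[\Lie\,X'_0](\bar\chi)\bigr)=0.
\end{equation}

Let $e=\#I$, $d=[k:k_K]$, and let $\vartheta\colon I\to k^\times$ give the action on $\p_N/\p_N^2$. For $\tau\colon k\to\Fpc$ and $0\le j<e$, let $m_{\tau,j}$ be the multiplicity of $(\tau\vartheta)^{-j}$ in $(M\otimes_{W(k),\tau}E)\otimes\chi$. Let $\ell_{\tau,j}$ be its multiplicity in $(\Lie\,X_0\otimes_{k,\tau}\Fpc)\otimes\chi$.

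The first bracket in (\ref{tame val}) is $\rho_{\Lie\,\calF}(\chi)$. An eigenvector of type $(\tau,j)$ becomes $I$-invariant after multiplication by the $j$-th power of a uniformizer of $N$, and these powers are the elementary divisors of the resolvent map. So the first bracket is $\frac1d\sum_{\tau,j}\ell_{\tau,j}\frac je$. By the description of $\Lie\,X_0'$, the second bracket is $\frac1d\sum_{\tau,\,j>0}(m_{\tau,j}-\ell_{\tau,j})\frac{e-j}e$.

In (\ref{tame eps}) the determinant has valuation $-\frac1d\sum_{\tau,\,j>0}\ell_{\tau,j}$, because the cokernel of $V_M$ is $\Lie\,X_0$. By Stickelberger's theorem the product of Gauss sums has valuation $\frac1d\sum_{\tau,\,j>0}m_{\tau,j}\frac{e-j}e$. Substituting these four sums gives (\ref{tame val}).
\end{proof}

\subsection{Constant groups: passage to a curve}

Until the end of Section \ref{sec:frob} let $K=k_K((t))$. We call $X$ \emph{constant} if it has the model $X_0\times_k\oo_N$ over $\oo_N$, with descent datum induced by a semilinear action of $G$ on $X_0$. Multiplicative and \'etale groups over $\oo_N$ with descent data are constant, by rigidity. For the rest of this section, $X$ is constant and $X_0$ is multiplicative, local-local or \'etale.

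By the theorem of Katz and Gabber \cite[1.4.1]{Ka} there is a $G$-cover $Y\to\mathbb P^1_{k_K}$ which is \'etale over $\Gm$, is tame over $\infty$, and has completion $N/K$ at $t=0$. Its constant field is $k$. Let $Y^\circ=\mathrm{Spec}\,A$ be the preimage of $\Gm$, and let $N_S$ be the product of the local fields of $Y$ over $0$ and $\infty$. Put $z=(t,1/t)\in N_S$. The group $X_0\times Y^\circ$ descends to $\Gm$, and $D$ extends to the global Weil group. Put
\[
L^\circ(X,\chi,x)=\prod_{y\in|\Gm|}\det\bigl(1-x^{[k(y):\Fp]}\Phi_y\mid D\otimes\chi\bigr)^{-1}.
\]
This is a rational function of $x$. We call $X$ \emph{generic} if all $L^\circ(X,\chi,1)$ and $L^\circ(X',\chi,1)$ are finite and non-zero, and $X_0$ and $X_0'$ have finitely many points over each finite field. The unramified twist $X(\alpha)$ is generic for all $\alpha\in\Z_p^\times$ outside a countable set.

By the normal basis theorem $N$ is projective over $\Fp((t))\otimes(k*G)$. So it has the form $\Fp((t))\otimes\bar P$ with $\bar P$ projective over $k*G$, and it contains the lattice $\Fp[[t]]\otimes\bar P$. Do the same at a point over $\infty$ and induce to $G$. After multiplying by a high power of $z$ we get a c.t.\ lattice $\fra\subset N_S$, stable under $k$, with $\fra^2\subseteq z\fra$. We may assume that $U=\calF(\fra)$ and $U'=\calF'(\fra)$ are torsion-free. Their components are of the types given by $\fra\otimes_k\Lie\,X_0$ and $\fra\otimes_k\Lie\,X_0'$.

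For a $G$-equivariant flat sheaf $\calS$ over $k$, let $R\Gamma(\fra,\calS)$ be the fibre of $R\Gamma(k\oplus\fra,\calS)\to R\Gamma(k,\calS)$, and put
\[
\Sigma(\calS)=\mathrm{fibre}\bigl(R\Gamma(A,\calS)\oplus R\Gamma(\fra,\calS)\lra R\Gamma(N_S,\calS)\bigr).
\]
Over the complete local ring $k\oplus\fra$, torsors under $\calF$ are trivial by formal smoothness, and finite flat groups have no cohomology in degrees $\ge2$. So the Kummer sequence gives $R\Gamma(\fra,X_0)=(U\otimes\Qp/\Zp)[-1]$.

\begin{prop}\label{global}
If $X$ is generic, then $\Sigma(X_0)$ is c.t.\ with finite cohomology, and $[\Sigma(X_0)]\equiv\bigl(\chi\mapsto L^\circ(X,\chi,1)^{-1}\bigr)$.
\end{prop}

The proof occupies the next three subsections.

\subsection{A trace formula}

Let $\calE=W(k)[[V]]$, with $aV=V\sigma(a)$, and let
\[
\calC=W(N_S)/(W(A)+W(\fra)).
\]
Since $A\cap\fra=0$, the $\calE$-module $\calC$ is $V$-torsion-free and $V$-complete. The quotient $\calC/V\calC=N_S/(A+\fra)$ is finite and c.t. Write it as $P/p$ with $P$ projective over $W(k)*G$, and lift the projection to a map $P\to\calC$. Choose a $\sigma$-linear equivariant map $\Psi\colon P\to\calE\otimes P$ lifting the Frobenius $F$ of $\calC$. Since $VF=p$, we obtain a sequence
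\begin{equation}\label{presentation}
0\lra\calE\otimes_{W(k)}P\xrightarrow{\ \theta=p-V\Psi\ }\calE\otimes_{W(k)}P\lra\calC\lra0.
\end{equation}
It is exact because it is exact modulo $V$.

Make $M[[x]]$ a right $\calE$-module by $m\cdot V=xF_Mm$. Then $\theta$ acts on the projective $\Zp[[x]][G]$-module $M[[x]]\otimes_{W(k)}P$, and we put $c(x)=\Det(p^{-1}\theta)$.

Let $\calU$ be the group of all functions $\Det(\eta\mid M[[x]]\otimes P_1)$, where $P_1$ is finitely generated projective and $\eta$ is an equivariant automorphism of $\calE\otimes P_1$ congruent to $1$ modulo $V$. By row reduction it suffices to take $P_1=W(k)*G$. So $\calU$ is the continuous image of a profinite group, and is closed under coefficientwise limits. Also $\calU\subseteq\Det(\Zp[[x]][G]^\times)$.

\begin{lemma}\label{trace}
We have $c(x)\in\calU\cdot\bigl(\chi\mapsto L^\circ(X,\chi,x)\bigr)$.
\end{lemma}
\begin{proof}
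\emph{Step 1: the coset $\calU c$ does not depend on choices.} Two presentations satisfy $\eta_1\theta=\theta'\eta_2$ with automorphisms $\eta_1,\eta_2$. Modulo $V$ we get $\eta_1=\eta_2$, so $\Det(\eta_1\eta_2^{-1})\in\calU$. Replacing $\fra$ by $z\fra$ replaces $\calC$ by an extension of $\calC$ by $W(\fra/z\fra)$. On this module $F=0$, so it has a presentation with $\theta=p$. A block triangular presentation shows that the coset is unchanged.

\emph{Step 2: a lift modulo $p^a$.} Fix $a\ge1$. Let $\tilde A$ be the \'etale lift of $A$ over $(\Z/p^a)[t^{\pm1}]$, with the Frobenius lift $\varphi$ extending $t\mapsto t^p$. Let $\tilde N_S$ be the corresponding lift of $N_S$. By projectivity, $\fra$ lifts to a lattice $\tilde\fra\subset\tilde N_S$ which is projective over $(\Z/p^a)[[z]]\otimes(W(k)*G)$.

By \'etaleness, the Teichm\"uller map $t\mapsto[t]$ extends uniquely to ring maps $\delta\colon\tilde A\to W_a(A)$ and $\delta\colon\tilde N_S\to W_a(N_S)$ lifting the reduction maps. They are equivariant and satisfy $\delta\varphi=F\delta$. For $i\gg0$ we have $\varphi(z^i\tilde\fra)\subseteq z^{i+1}\tilde\fra$ and $\delta(z^i\tilde\fra)\subseteq W_a(z^i\fra)$, because $[z^i]$ multiplies the $n$-th Witt component by $z^{ip^n}$. By Step 1 we may replace $\fra$ by $z^i\fra$.

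Then $\tilde H=\tilde N_S/(\tilde A+\tilde\fra)$ is isomorphic to $P/p^a$, and $\delta$ induces a map $\tilde H\to\calC/V^a\calC$ which carries $\varphi$ to $F$. So we can choose $\Psi$ congruent modulo $V^a$ to a lift $P\to P$ of $\varphi$. Put $u=F_M\otimes\varphi$. For $m\le a$, the coefficient of $x^m$ in $\log c(x)(\chi)$ is then $-T_m/(mp^m)$, where
\[
T_m\equiv\Tr\bigl(u^m\mid(M\otimes_{W(k)}\tilde H\otimes\chi)^G\bigr)\pmod{p^a}.
\]
Here $\chi$ is realized on a lattice.

\emph{Step 3: Dwork's trace formula} (\cite{Dw}; compare \cite{An}). The module $\mathcal N=(M\otimes_{W(k)}\tilde A\otimes\chi)^G$ is projective over the Laurent polynomial ring in $t$. Write $\log L^\circ(X,\chi,px)=\sum_m S_mx^m/m$. By (\ref{euler}) and $F_M=pV_M^{-1}$, the number $S_m$ is congruent modulo $p^a$ to the sum of the traces of $u^m$ on the fibres of $\mathcal N$ at the $(p^m-1)$-th roots of unity. We claim that
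\[
(p^m-1)T_m\equiv S_m\pmod{p^a}.
\]
The trace defining $T_m$ is the same for all sufficiently small $u$-stable lattices, since $u$ is nilpotent on the quotient of two of them. Adding a complement on which $u=0$, we may assume that $\mathcal N$ is free and use monomial lattices. If $u^m$ has matrix $\sum_jB_jt^j$, both sides equal $(p^m-1)\sum_{(p^m-1)\mid j}\Tr B_j$.

\emph{Step 4.} Let $a\to\infty$. We obtain representatives of $\calU c$ whose logarithms converge coefficientwise to
\[
\sum_m\frac{S_mx^m}{mp^m(1-p^m)}=\sum_{j\ge0}\log L^\circ(X,\chi,p^jx).
\]
For $j\geq1$, the Euler factor of $L^\circ(X,\chi,p^jx)$ at $y$ is $\Det(1-p^{j-1}V\sigma)^{-1}$, taken for $P_1$ the Witt ring of the fibre of $Y$ over $y$. So it lies in $\calU$. Since $\calU$ is closed, the lemma follows.
\end{proof}

\subsection{The \'etale and local-local cases}

Suppose that $X_0$ has no multiplicative part. We write $\DD$ for the contravariant Dieudonn\'e functor \cite[Ch.~V]{DG}, \cite{Fo}, and $CW=\varinjlim_VW_n$. Then $V$ is topologically nilpotent on $M^*=\DD(X_0)$, and $X_0$ is the sheaf of linear maps $M^*\to CW$ commuting with $F$ and $V$.

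Lift a basis of $M^*/V$ to generators $e_1,\dots,e_n$, and write $Fe_i=\sum_j\psi_{ij}e_j$ with $\psi_{ij}\in\calE$. Then $X_0$ is the kernel of $F-\psi$ on $CW^n$. This map is an epimorphism, because it is an isogeny on each graded piece $\Ga^n$. As in (\ref{presentation}), the $\calE$-module $M^*$ has the presentation $p-V\psi=V(F-\psi)$. Hence $R\Hom_\calE(M^*,CW)$ is a sheaf $\calS$, and $f\mapsto Ff-fF$ gives an equivariant exact sequence
\[
0\lra X_0\lra\calS\lra\Hom_{\sigma\text{-lin}}(M^*/V,\Ga)\lra0 .
\]
We have $\Sigma(\Ga)=(\calC/V\calC)[-1]$ and $\Sigma(CW)=(\calC[1/V]/\calC)[-1]$. So $\Sigma(X_0)$ differs by a finite projective $\Fp[G]$-module from
\[
\Sigma(\calS)=R\Hom_\calE(M^*,\calC[1/V]/\calC)[-1].
\]

Since $V$ is nilpotent on $M^*/p$, the derived $p$-completion of $R\Hom_\calE(M^*,\calC[1/V])$ vanishes. The completion of $\Sigma(\calS)$ is therefore $R\Hom_\calE(M^*,\calC)$. The standard two-term resolution of $M^*$ shows that $R\Hom_\calE(M^*,\calE)=M_1[-1]$. Here $M_1=\Hom_{\sigma^{-1}\text{-lin}}(M^*,W(k))$ is a Frobenius twist of $M$, on which $V$ acts from the right as $F_{M_1}$. By (\ref{presentation}), the completion of $\Sigma(\calS)$ is
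\[
\bigl[M_1\otimes_{W(k)}P\xrightarrow{\ \theta\ }M_1\otimes_{W(k)}P\bigr]\qquad\text{(degrees $0$ and $1$)}.
\]

Apply Lemma \ref{trace} to $M_1$, which is isogenous to $M$. As $F_{M_1}$ is topologically nilpotent, $c(x)$ and the elements of $\calU$ converge on the closed unit disc, and the values of the latter at $x=1$ lie in $\Det(\Zp[G]^\times)$. So the determinant of this two-term complex is non-zero and congruent to $L^\circ(X,\chi,1)$ modulo $\calP$. A $p$-power torsion complex whose completion has finite cohomology is isomorphic to its completion. This proves Proposition \ref{global} in these cases.

\subsection{The multiplicative case}

Here the elements of $\calU$ need not converge at $x=1$. We use the following continuation principle instead.

\begin{lemma}\label{continuation}
Let $E_0/\Qp$ be a finite splitting field of $G$, and let $f\in\Det(\Zp[[x]][G]^\times)$. If every $f(\chi)$ is a unit of the Tate algebra $E_0\langle x\rangle$, then $f|_{x=1}\in\Det(\calW[G]^\times)$.
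\end{lemma}
\begin{proof}
Let $\mathfrak Z$ be the maximal order in the centre of $\Qp[G]$. The hypotheses give $f\in\mathfrak Z\langle x\rangle^\times$. Fix $a\geq1$. The functors $B\mapsto W_a(B)[G]^\times$ and $B\mapsto(\mathfrak Z\otimes W_a(B))^\times$ are algebraic groups over $\Fp$. The map $\Det$ is a homomorphism between them, so its image is closed.

The rule $b\mapsto f([b])$ is a morphism from $\mathbb A^1$ to the second group. The ring map $\Zp[[x]]\to W_a(\Fp[[x]])$, $x\mapsto[x]$, shows that the generic point of $\mathbb A^1$ is sent into the image of $\Det$. Hence so is the point $1$. Thus $f|_{x=1}$ lies in $\Det(\calW[G]^\times)$ modulo $p^a$ for every $a$. Since that group is open, the lemma follows.
\end{proof}

Let $X_0=\mu_{p^\infty}\otimes T$, with $T$ an equivariant lisse $\Zp$-sheaf on $\mathrm{Spec}\,k$. Contract $Y\setminus Y^\circ$ to a single point with completed local ring $k\oplus\fra$, and let $J$ be the Picard scheme of the resulting curve over $k$. It is smooth, its Lie algebra is $N_S/(A+\fra)$, and its formal group has Cartier module $\calC$ \cite{AM}.

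After base change to $\Fpc$ the Brauer groups vanish and $\Sigma(\Gm)$ becomes $J(k\otimes\Fpc)[-1]$. The three terms defining $\Sigma(\Gm)$ are c.t., and so is the Lie algebra. Hence $J(k\otimes B)$ is c.t.\ for every finite $\Fpc$-algebra $B$.

The fibre over $t=1$ generates an invariant subgroup $\Z\subset J$, and $J/\Z$ is of finite type. The complex $J\otimes^L\Qp/\Zp[-1]$ is represented by $[(J/\Z)[p^\infty]\to\Qp/\Zp]$ in degrees $0$ and $1$. Twist it by $T$, take the Weil restriction to $\Fp$, and call the result $H^\bullet$. By the Kummer sequence,
\begin{equation}\label{sigma mult}
\Sigma(X_0)[1]=\mathrm{fibre}\bigl(\mathrm{Frob}-1\mid H^\bullet(\Fpc)\bigr).
\end{equation}

Each term $H$ of $H^\bullet$ is the sum of a $p$-divisible subgroup and an affine algebraic subgroup of finite exponent. On such groups $\DD(H)=\varprojlim\DD(H[p^n])$ is an exact functor. Its values are finitely generated over $\Zp\langle x\rangle$, where $x$ acts as $F$. Put $\mm=\DD(H^\bullet)$.

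The Tate complexes of $H^\bullet$ for the subgroups of $G$ are exact on all $B$ as above, hence exact. So $\mm$ is c.t. As $\Zp\langle x\rangle$ is regular, $\mm$ is perfect over $\Zp\langle x\rangle[G]$, and its cohomology is torsion. Projective modules over this ring are extended from $\Zp[G]$, so they are determined by their characters. Thus $\mm$ is represented by a finite complex of free modules. Its determinant is a function $h$ from $R_G$ to $\mathrm{Frac}(E_0\langle x\rangle)^\times$, normalized to be $\Det(f)$ for the cokernel of $f$ in degree $0$. We compute $h$ after three base changes.

\emph{(i) Over $E_0\langle x\rangle$.} Up to a unit, $h(\bar\chi)$ equals
\[
\frac{\det\bigl(1-xF^{-1}\mid(H^0(\mm)\otimes\bar\chi)^G\bigr)}{\det\bigl(1-xF^{-1}\mid(H^{-1}(\mm)\otimes\bar\chi)^G\bigr)}.
\]
The numerator comes from the semi-abelian part of $J$, whose rational $\ell$-adic Tate module is $H^1_c(Y^\circ_{\bar k},\Q_\ell(1))$. The denominator comes from the degree, that is, from $H^2_c(Y^\circ_{\bar k},\Q_\ell(1))$. An endomorphism of a semi-abelian variety has the same trace on the Dieudonn\'e module and on the $\ell$-adic Tate module. By the Lefschetz formula the quotient is therefore $L^\circ(X,\chi,x)$.

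\emph{(ii) Over $\Zp[[x]]$.} Here $\mm$ becomes $\DD(\hat H)$, where $\hat H$ is the formal group of $H^0$. The Cartier module of $\hat H$ is $\calC_T=M\otimes_{W(k)}\calC$, with Verschiebung $x=F_M^{-1}\otimes V$. By (\ref{presentation}) it is the cokernel of $\theta$ on $M[[x]]\otimes P$. For a formal Lie group over $\Fp$, the Dieudonn\'e module modulo $F^n$ is naturally Pontryagin dual to the Cartier module modulo $V^n$ \cite[Ch.~V]{Fo}. Equivalently, $\DD(\hat H)=\mathrm{Ext}^1_{\Zp[[x]]}(\calC_T,\Zp[[x]])$, which is presented by the transpose of $\theta$. So, up to $\Det(\Zp[[x]][G]^\times)$,
\[
h(\bar\chi)=p^{a(\chi)}c(x)(\chi),\qquad a(\chi)=\dim(M\otimes_{W(k)}P\otimes\chi)^G.
\]

\emph{(iii) At $x=1$.} Since $X_0'(k)$ is finite, the denominator in (i) does not vanish at $1$. Since $X$ is generic, neither does the numerator. So the fibre of $\mathrm{Frob}-1$ on $H^\bullet$ has finite \'etale cohomology. The natural map $\DD(H)\otimes\calW\to\Hom(H(\Fpc),\calW[1/p]/\calW)$ is bijective for finite \'etale $H$. By (\ref{sigma mult}), $\Sigma(X_0)$ has finite cohomology and $[\Sigma(X_0)](\chi)=h(\bar\chi)|_{x=1}^{-1}$.

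By (i), (ii) and Lemma \ref{trace}, the function $\chi\mapsto h(\bar\chi)/(p^{a(\chi)}L^\circ(X,\chi,x))$ satisfies the hypotheses of Lemma \ref{continuation}. Together with (iii) this completes the proof of Proposition \ref{global}.

\subsection{Return to the local field}

\begin{prop}\label{constant}
If $X$ is constant and generic, then $R_{N/K}(X)\equiv1$.
\end{prop}
\begin{proof}
Let $C_S=C_0\oplus C_\infty$ be the complex (\ref{triangle}) formed for $N_S$, so that $C_0=C(X)$. Applying $\otimes^L\Qp/\Zp[-1]$ to (\ref{triangle}) gives a triangle
\[
C_S\lra\mathrm{cone}\bigl(R\Gamma(\fra,X_0)\to R\Gamma(N_S,X_0)\bigr)\lra U'^\vee[-1].
\]
Let $\Sigma^+$ be the fibre of the resulting map $R\Gamma(Y^\circ,X_0)\to U'^\vee[-1]$. The octahedral axiom gives a triangle $\Sigma(X_0)\to\Sigma^+\to C_S$. We claim that $\Sigma^+\cong\Sigma(X_0')^\vee[-2]$.

We use Artin--Mazur--Milne duality \cite[Thm.~1.1]{DH}: for a finite flat group $H$ on $Y^\circ$ with Cartier dual $H'$, the cup product identifies $H^i(Y^\circ,H)$ with the continuous dual of the profinite group $H^{3-i}_c(Y^\circ,H')$. Here compact supports are defined using the complete local fields.

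Put $Q=R\varprojlim R\Gamma_c(Y^\circ,X_0'[p^a])$. Completing the definition of $\Sigma(X_0')$ gives a triangle
\[
U'[-2]\lra Q\lra\Sigma(X_0')[-1].
\]
So $H^i(Q)$ is finite for $i\ne2$, and the continuous map $U'\to H^2(Q)$ has finite kernel and cokernel. Write $(-)^*$ for the abstract $\Qp/\Zp$-dual. The cup product gives a square
\[
\begin{array}{ccc}
R\Gamma(Y^\circ,X_0)&\lra&U'^\vee[-1]\\
\downarrow&&\downarrow\\
Q^*[-3]&\lra&U'^*[-1].
\end{array}
\]
It commutes on $H^1$, up to sign. Since $U'$ is torsion-free and c.t., $U'^*$ is an injective $\Zp[G]$-module, so the square commutes in the derived category as well. The cones of the vertical maps are $H^2(Q)^*/H^2(Q)^\vee$ and $U'^*/U'^\vee$, in degree $1$, and the map between them is bijective. So the two rows have isomorphic fibres. This proves the claim.

Proposition \ref{global} now gives
\[
[C_0][C_\infty]\equiv L^\circ(X,\chi,1)/L^\circ(X',\bar\chi,1).
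\]
Apply the functional equation, with its constant written as the product of the local $\epsilon$-constants \cite[(3.5)]{Ta79}, using the differential $dt/t$. The points of $\Gm$ contribute $1$. So the right hand side is congruent to $\gamma_0(D\otimes\chi)\gamma_\infty(D\otimes\chi)$, the product of the local factors at $0$ and $\infty$. Since $Y$ is tame over $\infty$, Proposition \ref{tame} and induction from the decomposition group give $[C_\infty]\equiv\gamma_\infty$. Hence $[C_0]\equiv\gamma_0$.
\end{proof}

\section{Frobenius twists}\label{sec:frob}

In this section $X$ has good local-local reduction over $N$. So $\calG=\calG^0$, and by Lemma \ref{F}(b) Hypothesis (F) holds and $H^1(N,\calG)=\calF'(\p_N)^\vee$. Let $X_\infty$ be the constant group defined by the reduction of $X$ and of its descent datum. It has the same representation $D$ as $X$.

\begin{lemma}\label{Fp lemma}
Let $B$ be a bounded c.t.\ complex of $\Fp[G]$-modules, and let $P,P'$ be projective $\Fp[G]$-modules of any size. Suppose there are triangles $P\to B\to B'$ and $C\to B'\to P'$ in the derived category of $\Zp[G]$, and that $C$ has finite cohomology. Then $[C]\in\calP$.
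\end{lemma}
\begin{proof}
Projective $\Fp[G]$-modules are injective and are direct sums of finite ones. The kernel of $P\to H^0(B)$ is finite, so $P=P_1\oplus P_2$ with $P_1$ finite and $P_2\to H^0(B)$ injective. Then $B\cong P_2\oplus B_1$ over $\Fp[G]$, in such a way that $P_2\to B\to P_2$ is the identity. We get a triangle $P_1\to B_1\to B'$.

The cokernel of $H^0(B_1)\to P'$ is finite, so $P'=P'_1\oplus P_2'$ with $P_1'$ finite and $H^0(B_1)\to P'_2$ surjective. Splitting again gives $B_1\cong P_2'\oplus B_2$ over $\Fp[G]$. The complex $B_2$ is c.t.\ with finite cohomology, so it is perfect over $\Fp[G]$. Hence $[C]=[B_2]/([P_1][P_1'])\in\calP$.
\end{proof}

\begin{prop}\label{frobenius}
Let $X^{(p)}$ be the pullback of $X$ by the Frobenius of $K$. Then $[C(X^{(p)})]\equiv[C(X)]$.
\end{prop}
\begin{proof}
The relative Frobenius $F$ has derivative $0$. By Section \ref{sec:lattices} we can therefore choose torsion-free groups $U,U'$ for $X$ and $U_1,U_1'$ for $X^{(p)}$ with
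\[
FU\subseteq U_1,\qquad VU_1\subseteq U,\qquad FU'\subseteq U_1',\qquad VU_1'\subseteq U'.
\]
The modules $P=U_1/FU$ and $P'=(U'/VU_1')^\vee$ are c.t.\ and killed by $p$, so they are projective over $\Fp[G]$. The map $F$ induces a morphism from the triangle (\ref{triangle}) for $X$ to that for $X^{(p)}$. The cone of $F$ on $R\Gamma(N,\calG)$ is $B=R\Gamma(N,X[F])[1]$, a complex of $\Fp[G]$-modules. Now apply Lemma \ref{Fp lemma} to the cone of $C(X)\to C(X^{(p)})$.
\end{proof}

\begin{prop}\label{limit}
We have $[C(X)]\equiv[C(X_\infty)]$.
\end{prop}
\begin{proof}
Write $\oo_N=k[[s]]$ and $q=\#k$, and put $X_n=X^{(q^n)}$. The model of $X_n$ is obtained from that of $X$ by the substitution $s\mapsto s^{q^n}$. So its group law, descent datum and Cartier pairing agree with those of $X_\infty$ modulo $s^{q^n}$. By Proposition \ref{frobenius} it suffices to show that $C(X_n)\cong C(X_\infty)$ for $n\gg0$ and suitable $U_n,U_n'$. We use coordinates to identify the sets of points of all the $\calF_n$, and likewise of all the $\calF'_n$.

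Choose a lattice $\calL'$ for $X'_\infty$ with $(\p_N^{2m})^{r'}\subseteq t\calL'\subseteq\calL'\subseteq(\p_N^m)^{r'}$ for some $m\geq 1$. For $n\gg0$ and for $n=\infty$, the set $\calL'$ is both a lattice for $X_n'$ and a subgroup $U_n'\subseteq\calF_n'(\p_N)$ of that type. Let $Z_n\subseteq H^1(N,\calG_n)$ be the annihilator of $U_n'$. Its order is the index of $\calL'$ in $\p_N^{r'}$, which does not depend on $n$.

A torsor under $\calG_\infty$ is a non-empty smooth rigid space, so it has a point over a separable extension. Choose a finite Galois extension $L/K$ containing $N$ which splits all classes in $Z_\infty$, and put $\Delta=\Gal(L/N)$. Choose a lattice $\calL$ for $X_\infty$ and $L/K$ with inclusions of the same form as above. For $n\gg0$ it is a c.t.\ subgroup of $\calF_n(\p_L)$, and we let $U_n$ be its group of $\Delta$-invariants.

For each $i\ge0$, the finite $\Gal(L/K)$-module $\calF_n(\p_L)/t^i\calL$ is the same for all large $n$ as for $n=\infty$. So the complex
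\[
B=\tau_{\le1}R\Gamma(\Delta,\calF_n(\p_L)/\calL)
\]
does not depend on $n\gg0$. Inflation maps $B$ to $R\Gamma(N,\calG_n)/U_n$, bijectively on $H^0$ and injectively on $H^1$. By the choice of $L$ we have $Z_\infty\subseteq H^1(B)$.

We claim that $Z_\infty$ maps into $Z_n$ for $n\gg0$. It then maps onto $Z_n$, as the orders agree. So $C(X_n)$ and $C(X_\infty)$ are both isomorphic to the subcomplex of $B$ with the same term in degree $0$ and with $H^1=Z_\infty$.

To prove the claim, fix a class in $Z_\infty$. The groups $t^i\calL$ are c.t., so cocycles modulo $t^i\calL$ lift to cocycles. We can therefore represent the images of the class by cocycles $c_n\colon\Delta\to\calF_n(\p_L)$ converging to $c_\infty$. Suppose that $\langle c_n,y_n\rangle\ne0$ for infinitely many $n$, with $y_n\in U_n'$. Passing to a subsequence, we may assume that this holds for all $n$ and that $y_n$ converges to some $y_\infty\in U'_\infty$.

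Let $p^a$ be the $p$-part of $\#\Delta$. Summing the cocycle relation gives a convergent sequence $z_n$ with $p^ac_n(g)=gz_n-z_n$. The fibre $[p^a]^{-1}(z_n)$, with the descent datum given by $c_n$, is an $X_n[p^a]$-torsor over $N$ which lifts $c_n$. Up to sign, $\langle c_n,y_n\rangle$ is its cup product with the torsor $[p^a]^{-1}(y_n)$.

All these data converge. So they define two torsors, under dual finite flat groups, over the ring $\mathcal R$ of germs of convergent sequences in $N$. This ring is local with residue field $N$, and it is henselian by continuity of simple roots. Hence $H^2(\mathcal R,\Gm)=\mathrm{Br}(N)$. The cup product over $\mathcal R$ therefore vanishes, because $\langle c_\infty,y_\infty\rangle=0$. Now $\mathcal R$ is the direct limit over $n_0$ of the rings of convergent sequences $(b_n)_{n\geq n_0}$. So the cup product vanishes over one of these rings, and $\langle c_n,y_n\rangle=0$ for $n\geq n_0$. This is a contradiction.
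\end{proof}

\section{Functoriality}\label{sec:funct}

\begin{prop}\label{funct}
Assume that the factors $\gamma$ below are finite and non-zero.
\begin{enumerate}
\item[(a)] $R_{N/K}$ is multiplicative in strict exact sequences of groups satisfying (F).
\item[(b)] Let $K$ have characteristic $p$, and let $L/K$ be Galois with $L\supseteq N$. If (F) holds over $L$, then it holds over $N$, and $R_{N/K}(X)$ is the restriction of $R_{L/K}(X)$ to the characters of $G$.
\item[(c)] Let $X$ be semistable over $N$ and satisfy (F). If $\eta$ is a character of a subgroup $H$ with fixed field $K_1$, then $v(R_{N/K}(X)(\Ind_H^G\eta))=v(R_{N/K_1}(X)(\eta))$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Choose the lattices so that they form exact sequences. For $i\gg0$ the groups $\ch(t^i\calL)$ then form exact sequences too, as one sees on graded pieces. So $[C]$ is multiplicative. The same holds for $\gamma$ and $p^\rho$.

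(b) Put $\Delta=\Gal(L/N)$, and apply $R\Gamma(\Delta,-)$ to the triangle (\ref{triangle}) over $L$. Restriction is adjoint to the norm, and the norm maps $U'$ onto $U'^\Delta$. So we obtain the corresponding triangle over $N$, for the groups $U^\Delta$ and $U'^\Delta$. Its first term has finite cohomology in degrees $0$ and $1$, because the complex over $L$ is c.t. This gives the finiteness and vanishing statements in (F). An element of $\calG'^0(N)$ orthogonal to $H^1(N,\calG)$ is orthogonal to $H^1(L,\calG)$ by the projection formula, so it is zero. Thus (\ref{pairing}) is surjective. Finally, $\rho_{\calL^\Delta}$ is the restriction of $\rho_\calL$.

(c) The valuation in question can be computed with any $\oo_K[H]$-projective lattices. We take $\oo_{K_1}[H]$-projective ones. Let $p^\delta$ be the absolute norm of the different of $K_1/K$. Decomposing $\oo_N\otimes_{\oo_K}\oo_{K_1}$ according to the embeddings of $K_1$ introduces the square root of the discriminant. So $\rho_\calL(\Ind\,\eta)$ exceeds the invariant $\rho_\calL(\eta)$ formed over $K_1$ by $r\delta\eta(1)/2$. The same holds for $\calL'$ with $r'$ in place of $r$.

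For self-dual measures and the additive characters $\psi$ and $\psi\circ\Tr$, the factor $\gamma$ is inductive up to a root of unity. We have $\dim D=r+r'$, and $\det D$ has valuation $-r\delta$ on a generator of the different. So (\ref{change psi}) shows that $v(\gamma(D\otimes\Ind\,\eta))$ exceeds the corresponding valuation over $K_1$ by $(r'-r)\delta\eta(1)/2$. The three corrections cancel.
\end{proof}

\begin{prop}\label{twist}
Let $X$ satisfy (F). Suppose that for all $\alpha\in\Z_p^\times$ outside a countable set, $X(\alpha)$ satisfies (F) and the conclusion of Theorem \ref{thm main}. Then the conclusion holds for $X$.
\end{prop}
\begin{proof}
Fix sufficiently small groups $U=\ch(\calL)$ and $U'=\ch(\calL')$. Let $\breve K$ be the completed maximal unramified extension of $K$. For an unramified $\Zp$-lattice $T$, let $U_T$ be the group of Frobenius invariants in $\ch(\calL\otimes\oo_{\breve K})\otimes_\Zp T$. Apply Lang's theorem to the graded pieces. It shows that $U_T$ is exact in $T$, and that it is a subgroup for $X\otimes T$ whose type is the corresponding twist of $\calL$. Define $U'_{T^*}$ in the same way. This makes $C_T=C(X\otimes T)$ an exact functor on those $T$ for which (F) holds. Write $C_\alpha$ for its value on $\Zp(\alpha)$, so that $C_1=C(X)$.

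Let $p^b$ kill the cohomology of $C_1$, let $a>2b$, and let $\alpha\equiv1\pmod{p^a}$ lie outside the exceptional set. Consider
\[
T=\{(y_1,y_2)\in\Zp\oplus\Zp(\alpha):y_1\equiv y_2\bmod p^a\}.
\]
It is an extension of $\Zp$ by $\Zp(\alpha)$, and also of $\Zp(\alpha)$ by $\Zp$. So $X\otimes T$ satisfies (F). Computing the cone of $C_1\oplus C_\alpha\to C_T$ from these two extensions gives
\[
C_1\otimes^L\Z/p^a\cong C_\alpha\otimes^L\Z/p^a .
\]
The left side is $C_1\oplus C_1[1]$, because $p^{2b}$ kills $C_1$ in the derived category. So $p^b$ kills $H^i(C_\alpha)/p^a$, and hence $H^i(C_\alpha)$. The right side is therefore $C_\alpha\oplus C_\alpha[1]$, and the Krull--Schmidt theorem gives $C_\alpha\cong C_1$.

The numbers $\rho$ are not changed by the twist. So the class of $\chi\mapsto\gamma(D(\alpha)\otimes\chi)$ is the same for all these $\alpha$. In particular each of these rational functions of $\alpha$ has constant valuation on a set accumulating at $1$, and is thus finite and non-zero at $1$. The quotient $\gamma(D(\alpha)\otimes\chi)/\gamma(D\otimes\chi)$ is built from a power of $\alpha$ and from Euler factors. So it lies in the centre of $\calW[1/p][G]$, and it tends to $1$ as $\alpha\to1$. For $\alpha$ close to $1$ it lies in $\Det(\calW[G]^\times)$, and then $R_{N/K}(X)=R_{N/K}(X(\alpha))=1$.
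\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm main}}]
Choose a finite Galois extension $L/K$ containing $N$ over which $X$ is semistable, with $L=N$ in case (b). For $\alpha$ outside a countable set, the graded pieces of $X(\alpha)$ satisfy the hypothesis of Lemma \ref{F}(b) over $L$. In case (a) we may also assume that the associated constant groups are generic. Let $X_1$ be one of these pieces. We claim that $R_{L/K}(X_1)=1$.

In case (b) this is Proposition \ref{tame}. In case (a) we have $R_{L/K}(X_1)\in\calP$. This follows from Proposition \ref{constant} if $X_1$ is multiplicative or \'etale, and from Propositions \ref{limit} and \ref{constant} if it is local-local. If $H\subseteq\Gal(L/K)$ is cyclic of order prime to $p$, then $L/L^H$ is tame. By Propositions \ref{funct}(c) and \ref{tame}, the element $R_{L/K}(X_1)$ has valuation $0$ at every character induced from $H$. The claim now follows from (\ref{detect}).

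By Lemma \ref{F}(c) and Proposition \ref{funct}(a),(b), the group $X(\alpha)$ satisfies (F) over $N$ and $R_{N/K}(X(\alpha))=1$. Proposition \ref{twist} gives the theorem for $X$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm geom}}]
The group $A[p^\infty]$ is potentially semistable by the semistable reduction theorem, and it satisfies (F) by Lemma \ref{F}(a). So Theorem \ref{thm main}(a) applies, and it remains to identify $\gamma$.

Both $D$ and the semisimplification of $V_A$ are built from the semi-abelian special fibre of $A$ over $L$ and the character group of the torus of $A^t$. The elements of the Weil group which induce a non-negative power of arithmetic Frobenius act on these objects by endomorphisms. The traces of an endomorphism on the Dieudonn\'e module and on the $\ell$-adic Tate module agree, so $D$ and $V_A$ have the same character. The $\gamma$-factor of a Weil--Deligne representation does not depend on its monodromy operator, and $V_A^*(1)\cong V_A$. Therefore
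\[
\gamma(D\otimes\chi)=\epsilon(V_A\otimes\chi)\,L(V_A\otimes\bar\chi)/L(V_A\otimes\chi).\qedhere
\]
\end{proof}

\end{document}
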